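\documentclass[reqno, 11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
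\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Coupled KPZ equations and resonant triads]{Coupled KPZ equations and resonant triads from interacting diffusions with a general single-site potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KPZ equation, stochastic Burgers equation, interacting diffusion, resonance}
\subjclass[2020]{60H15, 60K35}

\begin{abstract}
Coupled Kardar-Parisi-Zhang (KPZ) equations are expected to govern the fluctuations of one-dimensional systems with several conservation laws. We consider $d$-species interacting diffusions driven by a single-site potential at high temperature. Hayashi found their scaling limit on the torus under two frame conditions and an algebraic constraint on the potential. We remove these hypotheses, as well as convexity and the normalization of the Hessian, and we identify the limit for every $d$ and every density, both on the torus and on the line. On the line, the normal modes split according to their speeds into independent systems of coupled KPZ equations. On the torus, three modes with different speeds can remain coupled through a nonlocal resonant term, and we give a necessary and sufficient condition for independence. Initial laws with bounded relative entropy are allowed. The proof combines an expansion of the current in divergence form with an averaging argument.
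\end{abstract}

\maketitle

\section{Introduction}
The Kardar-Parisi-Zhang (KPZ) equation
\[
\partial_t h=\tfrac12\partial_x^2h+\Gamma(\partial_xh)^2+\dot W,
\]
where $\dot W$ is space-time white noise, was proposed in \cite{KPZ} as a model of a growing interface. Its solutions are too rough for the square to have a classical meaning. It can be solved pathwise \cite{Hai} or, in equilibrium, through energy solutions of the stochastic Burgers equation (SBE) for the slope $\partial_xh$ \cite{GoJ,GuJ,GP18}. Starting with \cite{BG}, it has been obtained from many systems with one conserved quantity. For interacting diffusions, see \cite{DGP,JM}.

With $d$ conserved quantities one is led to the coupled equations
\begin{equation}\label{eq:ckpz}
\partial_th^a=\tfrac12\partial_x^2h^a+\sum_{b,c=1}^d\Gamma_{abc}\,\partial_xh^b\partial_xh^c+\dot W^a
\end{equation}
of \cite{EK}. The tensor $\Gamma$ is called \emph{trilinear} if it is symmetric in its three indices. For the solution theory in this case we refer to \cite{FH,GP20,GPP}. The microscopic derivations closest to this work fall into two groups. In the first \cite{BFS,BM,Hay}, all components travel at the same speed and the limit is \eqref{eq:ckpz}. In the second \cite{CGMO,CCGO,DS,HO}, two modes with different speeds are followed, and they decouple as predicted by nonlinear fluctuating hydrodynamics \cite{Spo}. For the ABC model, for instance, the two limits are independent on the line \cite{CCGO}, while on the torus each feels only the total mass of the other \cite{CGMO}.

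We study the model of Hayashi \cite{Hay}, a strongly asymmetric chain of $\R^d$-valued diffusions with single-site potential $V_\beta(u)=\beta^{-2}V(\beta u)$, where $\beta\to0$. The main theorem of \cite{Hay} gives convergence of the stationary fluctuations on the torus to the SBE associated with \eqref{eq:ckpz}. Besides growth conditions, it assumes that
\begin{enumerate}
\item[(H1)] $V$ is smooth and convex, and $\nabla^2V(0)$ is the identity;
\item[(H2)] two matrices $\Lambda$ and $\Xi$, which give the corrections of order $\beta$ and $\beta^2$ to the speeds, are multiples of the identity (the frame conditions);
\item[(H3)] the third derivatives of $V$ at the origin satisfy a system of quadratic equations.
\end{enumerate}
Condition (H3) is more restrictive than it looks. It forces the limit to be a rotation of $d$ independent scalar equations (Remark \ref{rem:odeco}).

In Theorem \ref{thm:main} we identify the limit without any of (H1)--(H3). The theorem holds on the torus and on the line, and it covers initial laws with bounded relative entropy. Each normal mode is observed in its own moving frame, and modes with a common speed form a \emph{block}. On the line, the blocks are independent and each solves a trilinear coupled SBE. Every trilinear tensor occurs in this way. On the torus, different speeds do not imply decoupling, even if total masses are disregarded. Three modes with speeds $v^a,v^b,v^c$ can continue to interact through all integer frequencies satisfying
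\[
k_1+k_2+k_3=0,\qquad k_1v^a+k_2v^b+k_3v^c=0,
\]
and the limit is then a nonlocal singular SPDE. Theorem \ref{thm:dec} says exactly when the blocks are independent. Such resonant triads are classical for deterministic hyperbolic waves \cite{MR}, and resonant averaging is well developed for weakly nonlinear PDEs \cite{KM}. To our knowledge, triads have not appeared before in a KPZ scaling limit of a microscopic system, and no earlier derivation allows an arbitrary number of modes with arbitrary multiplicities of the speeds.

As in \cite{Hay}, the proof starts from a Taylor expansion around the harmonic potential. There, the cubic terms of the current are handled by applying the generator to monomials, which is where (H3) is needed. We instead write the whole nonlinear part of the current, up to a negligible error, as the divergence of a centered polynomial with respect to the Gibbs measure. This divergence can be moved to another site at a small cost, whatever its coefficients are, and this gives the second-order Boltzmann-Gibbs principle. The resulting quadratic terms oscillate in time. We average them by a Riemann-Lebesgue argument in the spirit of \cite{CGMO,CCGO}, keeping the resonant frequencies. Uniqueness for the limit follows the generator method of \cite{GP20,GPP}.

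\subsection*{Organization of the Paper}
Section \ref{sec:model} describes the limiting equation and the model, states the results and derives a martingale decomposition. The Boltzmann-Gibbs principle, tightness and the identification of limit points occupy Sections \ref{sec:BG}, \ref{sec:tight} and \ref{sec:id}. The expansion of the current is proved in Section \ref{sec:taylor}. Section \ref{sec:uniq} treats uniqueness and decoupling, and Appendix \ref{sec:dyn} constructs the dynamics.

\subsection*{Notations}
The space $\X$ is either $\T=\R/\Z$ or $\R$, and the lattice $\X_n$ is $\Z/n\Z$ or $\Z$, respectively. We set $\hat f(k)=\int_\X f(x)e^{-2\pi\ii kx}dx$. On the torus, $\int dk$ means the sum over $k\in\Z$. We write $\mathscr D$ for the real functions in $\cS(\X)^d$ with compactly supported Fourier transform, and $\mu$ for the law of standard white noise on $\cS'(\X)^d$. The indices $a,b,c$ run over $\{1,\dots,d\}$, and $X_{s,t}=X_t-X_s$. Constants $C$ may depend on the model and on the test function. They do not depend on $n$ or $\eps$ unless a subscript says so.

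\section{Model and Result}\label{sec:model}

\subsection{Coupled KPZ Equation with Resonances}
Let $\alpha_a>0$ and $\eta_a,\eta_a'\in\R$, and let $(g_{abc})$ be a real symmetric tensor. Put $\bv_a=(\alpha_a,\eta_a)\in\R^2$ and write $a\sim b$ if $\bv_a=\bv_b$. The equivalence classes are the \emph{blocks}. Define
\[
r_{abc}(k,l)=
\begin{cases}
\mathbf 1\{(k+l)\bv_a=k\bv_b+l\bv_c\}&\text{if }\X=\T,\\
\mathbf 1\{a\sim b\sim c\}&\text{if }\X=\R.
\end{cases}
\]
The two formulas agree for almost every $(k,l)\in\R^2$. The \emph{resonant product} is
\[
\mathsf R_{abc}(f_1,f_2)(x)=\iint r_{abc}(k,l)\hat f_1(k)\hat f_2(l)e^{2\pi\ii(k+l)x}\,dk\,dl .
\]
It equals $f_1f_2$ if $a\sim b\sim c$, and on the line it vanishes otherwise. On the torus it equals $\hat f_2(0)f_1$ if $a\sim b\not\sim c$, and it is constant if $a\not\sim b\sim c$. For three different blocks it is either constant or a sum over the multiples of one pair $(k_0,l_0)$, that is, a kind of convolution. Our limiting equation is
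\begin{equation}\label{eq:sbe}
\partial_tY^a=\frac{\alpha_a}2\partial_x^2Y^a-\eta_a'\partial_xY^a-\alpha_a\sum_{b,c}g_{abc}\,\partial_x\mathsf R_{abc}(Y^b,Y^c)+\sqrt{\alpha_a}\,\partial_x\dot W^a,
\end{equation}
with independent space-time white noises $\dot W^a$.

Fix an even real $\theta\in\cS(\R)$ with $\mathbf 1_{[-1,1]}\le\hat\theta\le\mathbf 1_{[-2,2]}$. For $\eps\in(0,1]$ let $\theta_\eps=\eps^{-1}\theta(\cdot/\eps)$. Let $\vartheta_\eps$ be $\theta_\eps$ on the line and its periodization on the torus, and put $y^\eps=\vartheta_\eps*y$. For $\varphi\in\mathscr D$, fix $\eps_\varphi\le1$ such that $\hat\varphi$ is supported in $[-1/\eps_\varphi,1/\eps_\varphi]$. Then $\varphi^\eps=\varphi$ for $\eps\le\eps_\varphi$. We set
\begin{gather*}
(\sS\varphi)^a=\tfrac{\alpha_a}2\partial_x^2\varphi^a,\qquad(\sT\varphi)^a=\eta_a'\partial_x\varphi^a,\qquad\mathcal E(\varphi)=\sum_a\alpha_a\|\partial_x\varphi^a\|_{L^2}^2,\\
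\ft(\varphi;\psi,\chi)=\sum_{a,b,c}\alpha_ag_{abc}\int_\X\partial_x\varphi^a\,\mathsf R_{abc}(\psi^b,\chi^c)\,dx,\qquad Q^\eps_\varphi(y)=\ft(\varphi^\eps;y^\eps,y^\eps).
\end{gather*}

\begin{definition}\label{def:sol}
Let $Y$ be a process with paths in $C([0,\infty),\cS'(\X)^d)$, adapted to a complete filtration $(\cF_t)$. We call $Y$ a \emph{stationary energy solution} of \eqref{eq:sbe} if the following hold for all $\varphi\in\mathscr D$.
\begin{enumerate}
\item $Y_t$ has law $\mu$ for every $t$.
\item There is a continuous process $\cA(\varphi)$ with $\cA_0(\varphi)=0$ such that, for $s\le t$ and $\eps\le\eps_\varphi$,
\[
\E\Big|\cA_{s,t}(\varphi)-\int_s^tQ_\varphi^\eps(Y_r)\,dr\Big|^2\le C\eps(t-s).
\]
\item The process $M_t(\varphi)=Y_t(\varphi)-Y_0(\varphi)-\int_0^tY_r(\sS\varphi+\sT\varphi)dr-\cA_t(\varphi)$ is an $(\cF_t)$-martingale with quadratic variation $t\mathcal E(\varphi)$.
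\item For every $T>0$, the process
\[
\check M_t(\varphi)=Y_{T-t}(\varphi)-Y_T(\varphi)-\int_{T-t}^TY_r(\sS\varphi-\sT\varphi)\,dr+\cA_{T-t,T}(\varphi),\qquad t\le T,
\]
is a martingale for the filtration of $(Y_{T-t})$, with quadratic variation $t\mathcal E(\varphi)$.
\end{enumerate}
\end{definition}

For a single block and $\eta'=0$, this is the usual forward-backward notion \cite{GoJ,GuJ,GP18}. The choice of mollifier and of test functions is immaterial (Remark \ref{rem:moll}). The next statement is proved in Section \ref{sec:uniq}.

\begin{proposition}\label{prop:uniq}
All stationary energy solutions of \eqref{eq:sbe} have the same law. Moreover, if $Z$ is integrable and $\cF_0$-measurable, then $\E[ZF(Y)]=\E\big[\E[Z|Y_0]F(Y)\big]$ for every bounded measurable functional $F$ of the path.
\end{proposition}

\subsection{Model Description}

\begin{assumption}\label{ass}
The potential $V\in C^2(\R^d)$ is of class $C^4$ near the origin, $V(0)=0$, and there are $c_0,C>0$ such that for all $u\in\R^d$,
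\[
V(u)\ge c_0\min\{|u|,|u|^2\},\qquad|\nabla V(u)|+|\nabla^2V(u)|\le Ce^{C|u|}.
\]
\end{assumption}

The lower bound says that the origin is the unique global minimum, that it is nondegenerate, and that $V$ grows at least linearly. A convex function with a nondegenerate minimum at the origin has these properties, so all potentials of \cite{Hay} are included. We put
\[
A=\nabla^2V(0),\qquad\Sigma=A^{-1},\qquad\gamma=\tfrac12\nabla^3V(0),\qquad\delta=\tfrac16\nabla^4V(0),
\]
and view $\gamma$ and $\delta$ as $\R^d$-valued bilinear and trilinear maps.

Let $\beta=n^{-1/2}$ and $V_\beta(u)=\beta^{-2}V(\beta u)$. Given independent standard Brownian motions $B_j$ in $\R^d$, the dynamics on the diffusive time scale is
\begin{equation}\label{eq:sde}
du_j=n^2\big(\nabla V_\beta(u_{j-1})-\nabla V_\beta(u_j)\big)dt+n\,(dB_j-dB_{j-1}),\qquad j\in\X_n .
\end{equation}
Throughout, $n$ is assumed large enough.

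\subsection{Invariant Measure and Static Estimates}
Fix $\lambda\in\R^d$. Let $\nu_n$ be the probability measure on $\R^d$ with density proportional to $e^{-V_\beta(u)+\lambda\cdot u}$, and let $\nu_n^\otimes$ be its product over $\X_n$. Put $m=\Sigma\lambda$, and let $\zeta$ be a centered Gaussian vector with covariance $\Sigma$.

\begin{lemma}\label{lem:static}
If $F_n\to F$ pointwise and $|F_n(u)|\le Ce^{C|u|}$, then $\int F_n\,d\nu_n\to\E F(m+\zeta)$.
\end{lemma}

\begin{proof}
For any $R>0$ and $\beta\le c_0/R$ we have $V_\beta(u)\ge\min\{R|u|,c_0|u|^2\}\ge R|u|-R^2/c_0$. Also $V_\beta(u)\to\frac12u\cdot Au$. Dominated convergence applies to the integral and to the normalizing constant.
\end{proof}

A sequence of functions $F_n$ on $\R^d$ is said to be $O(\beta^k)$ if $|F_n(u)|\le C\beta^ke^{C|u|}$, and $o(\beta^k)$ if in addition $\beta^{-k}F_n\to0$ pointwise. By Lemma \ref{lem:static}, the norms in $L^q(\nu_n)$, $q<\infty$, then have the same order. Let $\rho_n$ be the mean of $\nu_n$, and set
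\[
\xi_j=u_j-\rho_n,\qquad w_j=\nabla V_\beta(u_j)-\lambda .
\]
We drop the index when only one site is involved. Integration by parts gives $\int w\cdot F\,d\nu_n=\int\dv F\,d\nu_n$ for polynomial vector fields $F$. In particular $w$ is centered.

We will use two elementary facts repeatedly. First, let $F,F'\in L^4(\nu_n)$ be centered and let $H=\sum_{j,j'}\sk_{jj'}F(u_j)F'(u_{j'})$, with summable coefficients. Separating the diagonal terms and using independence, we find that under $\nu_n^\otimes$,
\begin{equation}\label{eq:quad}
\E H=\Big(\int FF'd\nu_n\Big)\sum_j\sk_{jj},\qquad\operatorname{Var}H\le2\|F\|_{L^4}^2\|F'\|_{L^4}^2\sum_{j,j'}\sk_{jj'}^2 .
\end{equation}
Second, if $f\in\cS(\X)$ and $\hat f$ is supported in $(-n,n)$, Poisson summation gives
\begin{equation}\label{eq:sample}
\frac1n\sum_{j\in\X_n}f(x+j/n)=\int_\X f\qquad\text{for every }x .
\end{equation}

The following description of the dynamics and of its time reversal is proved in Appendix \ref{sec:dyn}.

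\begin{proposition}\label{prop:dyn}
Let $u(0)$ have law $\nu_n^\otimes$ and be independent of $B$. Then \eqref{eq:sde} has a global strong solution such that $u(t)$ has law $\nu_n^\otimes$ for every $t$. It is pathwise unique among solutions with this property. For $T>0$ put $\check u(t)=u(T-t)$ and
\[
\check B_j(t)=B_j(T-t)-B_j(T)+n\int_{T-t}^T(w_j-w_{j+1})(r)\,dr,\qquad t\le T.
\]
Then the $\check B_j$ are independent standard Brownian motions for the filtration of $(\check u,\check B)$.
\end{proposition}

Expectations of microscopic quantities always refer to this stationary process. The process with initial law $f_n\nu_n^\otimes$ is obtained by weighting it with $f_n(u(0))$.

\subsection{Main Results}
Define symmetric matrices $\Lambda$ and $\Xi$ by $\Lambda y=2\gamma(m,y)$ and
\begin{equation}\label{eq:Xi}
\Xi y=\E\Big[3\delta(m+\zeta,m+\zeta,y)-2\gamma\big(\Sigma\gamma(m+\zeta,m+\zeta),y\big)-2\gamma\big(\zeta,\Sigma\gamma(\zeta,y)\big)\Big],
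\end{equation}
and let
\[
K(\beta)=A+\beta\Lambda+\beta^2\Xi .
\]
By Rellich's theorem \cite[Chapter II, \S6]{Kato}, an analytic one-parameter family of real symmetric matrices has analytic eigenvalues and an analytic orthonormal eigenbasis. We fix such a basis $e_a(\beta)$ for $K(\beta)$, with eigenvalues $\kappa_a(\beta)$, and define the coefficients of \eqref{eq:sbe} by
\begin{equation}\label{eq:coef}
\kappa_a(\beta)=\alpha_a+\eta_a\beta+\eta_a'\beta^2+O(\beta^3),\qquad g_{abc}=\frac{e_a(0)\cdot\gamma(e_b(0),e_c(0))}{\sqrt{\alpha_a\alpha_b\alpha_c}} .
\end{equation}
The fluctuation field of the $a$-th normal mode is
\[
\cY^{n,a}_t(f)=\sqrt{\frac{\alpha_a}n}\sum_{j\in\X_n}e_a(\beta)\cdot\xi_j(t)\,f\Big(\frac jn-v_n^at\Big),\qquad v_n^a=\alpha_an+\eta_a\sqrt n .
\]
For $\varphi\in\cS(\X)^d$ we write $\cY_t^n(\varphi)=\sum_a\cY_t^{n,a}(\varphi^a)$.

\begin{theorem}\label{thm:main}
Let $d\ge1$, let $V$ satisfy Assumption \ref{ass}, let $\lambda\in\R^d$, and let $\X$ be $\T$ or $\R$. The following convergences hold in distribution in $C([0,T],\cS'(\X)^d)$ for every $T>0$.
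\begin{enumerate}
\item If $u(0)$ has law $\nu_n^\otimes$, then $\cY^n$ converges to the unique stationary energy solution of \eqref{eq:sbe} with coefficients \eqref{eq:coef}. We denote its law by $\mathbf P$.
\item Let $u(0)$ have law $f_n\nu_n^\otimes$, where $\lim_{R\to\infty}\sup_n\int_{\{f_n>R\}}f_n\,d\nu_n^\otimes=0$. This holds, for example, if the relative entropies $\int f_n\log f_n\,d\nu_n^\otimes$ are bounded. If $\cY_0^n$ converges in distribution, then its limit law has a density $f$ with respect to $\mu$, and the law of $\cY^n$ converges to $f(Y_0)\,\mathbf P(dY)$.
\end{enumerate}
\end{theorem}

Call a triple $(a,b,c)$ \emph{resonant} if there is a nonzero $(k_1,k_2,k_3)\in\Z^3$ with
\begin{equation}\label{eq:res}
k_1+k_2+k_3=0,\qquad k_1\bv_a+k_2\bv_b+k_3\bv_c=0 .
\end{equation}

\begin{theorem}\label{thm:dec}
Let $Y$ have law $\mathbf P$, and put $Y^J=(Y^a)_{a\in J}$ for each block $J$.
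\begin{enumerate}
\item If $\X=\R$, the processes $Y^J$ are independent. If $\alpha$ denotes the common value of $\alpha_a$ on $J$, then $Y^J$ is the stationary energy solution of the trilinear system
\[
\partial_tY^a=\frac\alpha2\partial_x^2Y^a-\eta_a'\partial_xY^a-\alpha\sum_{b,c\in J}g_{abc}\,\partial_x(Y^bY^c)+\sqrt\alpha\,\partial_x\dot W^a,\qquad a\in J .
\]
\item If $\X=\T$, the processes $Y^J$ are independent if and only if $g_{abc}=0$ for every resonant triple that is not contained in one block.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
Suppose $A=I$ and $\Lambda=\eta I$. Then there is one block and $e_a(\beta)$ can be taken constant. In the original coordinates the limit solves
\[
\partial_tY=\tfrac12\partial_x^2Y-\Xi\,\partial_xY-\partial_x\gamma(Y,Y)+\partial_x\dot W .
\]
An equation of this form is derived formally in \cite{Hay}. If also $\Xi=\eta'I$, the drift is absorbed in the frame, and we obtain the main theorem of \cite{Hay} without (H3).

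Our matrix \eqref{eq:Xi} agrees with the one printed in \cite{Hay} for $d=1$, but not in general. For example, if $d=2$, $\gamma=0$ and $\lambda=0$, we find $\Xi_{11}=3\delta_{1111}+3\delta_{1122}$, whereas \cite{Hay} has $14/5$ in place of the second $3$. The second frame condition should be read with \eqref{eq:Xi}. Indeed, we check at the end of Section \ref{sec:taylor} that $K(\beta)$ is the inverse covariance matrix of $\nu_n$, which is the flux Jacobian, up to $o(\beta^2)$.
\end{remark}

\begin{remark}\label{rem:odeco}
Condition (H3) reads $\sum_c\gamma_{caa'}\gamma_{cbb'}=\sum_c\gamma_{cab}\gamma_{ca'b'}$ for all $a,a',b,b'$. It says that the symmetric matrices $\gamma(x,\cdot)$, $x\in\R^d$, commute. In a common orthonormal eigenbasis we have $\gamma_{abc}=0$ for $b\ne c$, and hence, by symmetry, unless $a=b=c$. So under (H3) a rotation decouples the nonlinearity. This algebraic fact is known \cite{BDHR}; see \cite{FFSV} for a systematic study of when \eqref{eq:ckpz} can be decoupled.
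\end{remark}

\subsection{Examples}

\begin{example}[All trilinear systems]
Let $\gamma$ be any symmetric tensor, let $\lambda=0$, and let
\[
V(u)=\tfrac12|u|^2+\tfrac13u\cdot\gamma(u,u)+|u|^2\,u\cdot Su
\]
with $S$ a symmetric matrix. Then $A=I$ and $\Lambda=0$. The quartic term contributes $(2d+8)S+2(\operatorname{tr}S)I$ to $\Xi$, so we can choose $S$ to make $\Xi$ a multiple of $I$. Adding a large multiple of $I$ to $S$ preserves this property and ensures Assumption \ref{ass}. Thus, up to a Galilean shift, the SBE associated with any trilinear system \eqref{eq:ckpz} is a limit of \eqref{eq:sde}, on the torus and on the line.
\end{example}

\begin{example}[A resonant triad]
Let $d=3$, $\lambda=0$ and
\[
V(x)=\tfrac12(x_1^2+2x_2^2+3x_3^2)+x_1x_2x_3+|x|^4 .
\]
Then $V(x)\ge|x|^2/4$ and $\Lambda=0$. The matrix $\Xi$ is diagonal, because $V$ is invariant under changing the signs of two coordinates. Hence $\bv_a=(a,0)$, and up to permutations the only nonzero coupling is $g_{123}=1/(2\sqrt6)$. On the line, the limit consists of three independent Ornstein-Uhlenbeck processes.

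On the torus, \eqref{eq:res} is solved by $(k_1,k_2,k_3)=(k,-2k,k)$. For each $k\ge1$, the coefficients $z_a=\hat Y^a(k_a)$ form a stochastic three-wave system,
\[
dz_a=-\big(2\pi^2ak_a^2+2\pi\ii\eta_a'k_a\big)z_a\,dt-\frac{2\pi\ii\,ak_a}{\sqrt6}\,\overline{z_b}\,\overline{z_c}\,dt+2\pi\ii k_a\sqrt a\,d\hat W^a(k_a),
\]
where $\{a,b,c\}=\{1,2,3\}$. The three fields are dependent by Theorem \ref{thm:dec}, although their relative speeds diverge and no total mass enters the equations.
\end{example}

\subsection{Proof Outline}
For a matrix-valued function $p$, let $\dv p$ be the vector of the divergences of its rows. The main input is the following expansion of the current, proved in Section \ref{sec:taylor}.

\begin{proposition}\label{prop:exp}
Let $p^{(1)}(\xi)$ be the matrix $y\mapsto\gamma(\xi,\Sigma y)$. There are matrix-valued polynomials $p_n$ such that $p_n(\xi)$ is centered under $\nu_n$, the functions $(p_n-p^{(1)})(\xi)$ and $\dv(p_n-p^{(1)})(\xi)$ are $O(\beta)$, and
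\begin{equation}\label{eq:exp}
w=K(\beta)\xi+\beta q+o(\beta^2),\qquad\text{where }q=p_n(\xi)w-\dv p_n(\xi).
\end{equation}
The function $q$ and the remainder are centered.
\end{proposition}

For $\varphi\in\cS(\X)^d$ put
\[
\Phi_t(x)=\sum_a\sqrt{\alpha_a}\,\varphi^a(x-v_n^at)\,e_a(\beta),\qquad\Psi_t=\partial_x\Phi_t,\qquad\nabla^n\Phi_t(x)=n\big(\Phi_t(x+\tfrac1n)-\Phi_t(x)\big).
\]
Then $\cY_t^n(\varphi)=n^{-1/2}\sum_j\xi_j\cdot\Phi_t(j/n)$. It\^o's formula and summation by parts give
\[
d\cY_t^n(\varphi)=\frac1{\sqrt n}\sum_j\Big(\xi_j\cdot\partial_t\Phi_t(\tfrac jn)+n\,w_j\cdot\nabla^n\Phi_t(\tfrac jn)\Big)dt+d\mathcal M_t^n,
\]
where $\mathcal M_t^n=-n^{-1/2}\sum_j\int_0^t\nabla^n\Phi_r(j/n)\cdot dB_j(r)$. We insert \eqref{eq:exp} and $n\nabla^n\Phi=n\Psi+\frac12\partial_x^2\Phi+O(1/n)$. The divergent linear terms cancel, since
\[
\partial_t\Phi_t+nK(\beta)\Psi_t=\sum_a\sqrt{\alpha_a}\,\big(n\kappa_a(\beta)-v_n^a\big)\,\partial_x\varphi^a(\cdot-v_n^at)\,e_a(\beta)
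\]
and $n\kappa_a(\beta)-v_n^a=\eta_a'+O(\beta)$. This gives the decomposition
\begin{equation}\label{eq:fwd}
\cY_t^n(\varphi)=\cY_0^n(\varphi)+\int_0^t\cY_r^n(\sS\varphi+\sT\varphi)\,dr+\cB_t^n+\mathcal M_t^n+\mathcal R_t^n,
\end{equation}
where
\[
\cB_t^n=\int_0^t\sum_j\Psi_r(\tfrac jn)\cdot q_j(r)\,dr .
\]
The time derivative of $\mathcal R^n$ is a finite sum of terms $n^{-1/2}\sum_j\psi_j\cdot F_n(u_j)$, in which $F_n$ is centered and $o(1)$, and $n^{-1}\sum_j|\psi_j|^2\le C$. By independence, it tends to zero in $L^2$, uniformly in time.

By Proposition \ref{prop:dyn}, the reversed process solves $d\check u_j=n^2(\check w_{j+1}-\check w_j)dt+n(d\check B_j-d\check B_{j-1})$. The same computation applies to it, with $\partial_t\Phi$ replaced by $-\partial_t\Phi$ and $n\nabla^n\Phi$ in the drift replaced by $-n\Psi+\frac12\partial_x^2\Phi+O(1/n)$. Hence
\begin{equation}\label{eq:bwd}
\cY_{T-t}^n(\varphi)=\cY_T^n(\varphi)+\int_{T-t}^T\cY_r^n(\sS\varphi-\sT\varphi)\,dr-\cB_{T-t,T}^n+\check{\mathcal M}_t^n+\check{\mathcal R}_t^n .
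\end{equation}
Here $\check{\mathcal M}_t^n=-n^{-1/2}\sum_j\int_0^t\nabla^n\Phi_{T-r}(j/n)\cdot d\check B_j(r)$, and $\check{\mathcal R}^n$ obeys the same bound as $\mathcal R^n$. It remains to prove tightness in \eqref{eq:fwd} and to identify the limit of $\cB^n$.

\section{The Second-order Boltzmann-Gibbs Principle}\label{sec:BG}
Let $D_j=\nabla_{u_j}-\nabla_{u_{j+1}}$. Its adjoint in $L^2(\nu_n^\otimes)$ acts on $\R^d$-valued functions by
\[
D_j^*F=(w_j-w_{j+1})\cdot F-D_j\cdot F .
\]
We begin with a form of the Kipnis-Varadhan inequality, proved by the usual forward-backward argument.

\begin{lemma}\label{lem:KV}
Let $F_j(r,u)$ be finitely many $\R^d$-valued $C^1$ functions, each depending on finitely many sites. Then
\[
\E\Big|\int_s^t\sum_jD_j^*F_j(r,u(r))\,dr\Big|^2\le\frac4{n^2}\int_s^t\sum_j\E|F_j(r,u(r))|^2\,dr .
\]
\end{lemma}

\begin{proof}
Let $h_j(r)=nB_j(r)-n^2\int_0^rw_j$, so that $du_j=dh_j-dh_{j-1}$. Reverse time at $T=t$ and put $\check h_j(r)=h_j(t-r)-h_j(t)$ and $\check F_j(r)=F_j(t-r,\check u(r))$. Then $d\check h_j=n\,d\check B_j+n^2\check w_{j+1}dr$. The Riemann sums of the forward and backward It\^o integrals add up to $-\sum\Delta F_j\cdot\Delta h_j$. Therefore
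\begin{equation}\label{eq:fb}
\int_s^tF_j\cdot dh_j+\int_0^{t-s}\check F_j\cdot d\check h_j=-n^2\int_s^tD_j\cdot F_j\,dr .
\end{equation}
Substituting $dh_j$ and $d\check h_j$ yields
\[
n\int_s^tD_j^*F_j\,dr=\int_s^tF_j\cdot dB_j+\int_0^{t-s}\check F_j\cdot d\check B_j .
\]
Sum over $j$ and apply the It\^o isometry to both martingales.
\end{proof}

We now move the derivative in $q_j$ to the site $j+i$. This is a variant of the integration-by-parts estimates of \cite{JM,Hay}. For $j\in\X_n$ and $i\in\Z$ let
\[
q_{j,i}=p_n(\xi_j)w_{j+i}-\mathbf 1\{j+i=j\text{ in }\X_n\}\dv p_n(\xi_j),
\]
so that $q_{j,0}=q_j$.

\begin{lemma}\label{lem:shift}
Let $\psi_j(r)\in\R^d$ be deterministic, $C^1$ in $r$, and rapidly decreasing in $j$, locally uniformly in $r$. Then for every $i\in\Z$,
\[
\E\Big|\int_s^t\sum_j\psi_j(r)\cdot(q_j-q_{j,i})(r)\,dr\Big|^2\le\frac{C|i|}{n^2}\int_s^t\sum_j|\psi_j(r)|^2dr,
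\]
with $C$ independent of $\psi$ and $i$.
\end{lemma}

\begin{proof}
We may assume that finitely many $\psi_j$ are nonzero and, on the torus, that $|i|\le n/2$. Let $i>0$; the case $i<0$ is symmetric. For every integer $i'$ we have
\[
\psi_j\cdot(q_{j,i'}-q_{j,i'+1})=D_{j+i'}^*\big(p_n(\xi_j)^\top\psi_j\big).
\]
So the integrand equals $\sum_jD_j^*F_j$ with $F_j=\sum_{i'=0}^{i-1}p_n(\xi_{j-i'})^\top\psi_{j-i'}$. The terms of $F_j$ are independent and centered. Hence $\sum_j\E|F_j|^2\le Ci\sum_j|\psi_j|^2$, and Lemma \ref{lem:KV} applies.
\end{proof}

Define the mollified field in the fixed frame by $X_r^{n,\eps}(x)=n^{-1/2}\sum_j\xi_j(r)\vartheta_\eps(x-j/n)$.

\begin{theorem}[Second-order Boltzmann-Gibbs principle]\label{thm:BG}
For $\varphi\in\mathscr D$, $\eps\le\eps_\varphi$ and $s\le t$,
\[
\limsup_{n\to\infty}\E\Big|\cB_{s,t}^n-\int_s^t\!\int_\X\Psi_r\cdot\gamma(X_r^{n,\eps},X_r^{n,\eps})\,dx\,dr\Big|^2\le C\eps(t-s).
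\]
\end{theorem}

\begin{proof}
Let $n>4/\eps$. Apply Lemma \ref{lem:shift} with $\psi_j(r)=\Psi_r(j/n+y)$, for which $\sum_j|\psi_j|^2\le Cn$. Then integrate over $(y,i)\in\R\times\Z$ against the signed weight
\[
\varpi(y,i)=n^{-1}\theta_\eps(y)\theta_\eps(y-i/n).
\]
By \eqref{eq:sample} on the line, $\sum_i\varpi(y,i)=\theta_\eps(y)$. Also $\int\theta_\eps(y)\Psi_r(x+y)dy=\Psi_r(x)$, since $\eps\le\eps_\varphi$. Thus the terms containing $q_j$ add up to $\cB^n_{s,t}$. Moreover, $\int\sum_i|\varpi(y,i)||i|^{1/2}dy\le C(\eps n)^{1/2}$. Minkowski's inequality therefore gives
\[
\E\Big|\cB_{s,t}^n-\int_s^tH_r\,dr\Big|^2\le C\eps(t-s),
\]
where
\begin{gather*}
H_r=\sum_{j,j'\in\X_n}\sk_{jj'}\cdot p_n(\xi_j)w_{j'}-\sum_{j\in\X_n}\sk_{jj}\cdot\dv p_n(\xi_j),\\
\sk_{jj'}=\frac1n\int_\X\Psi_r(x)\,\vartheta_\eps(x-\tfrac jn)\,\vartheta_\eps(x-\tfrac{j'}n)\,dx .
\end{gather*}

We have $|\sk_{jj'}|\le C_\eps/n$, $\sum_{j,j'}|\sk_{jj'}|\le C_\eps n$ and $\sum_j|\sk_{jj}|\le C_\eps$. Hence $\sum_{j,j'}|\sk_{jj'}|^2\le C_\eps$ and $\sum_j|\sk_{jj}|^2\le C_\eps/n$. By \eqref{eq:sample}, we also have $\sum_j\sk_{jj}=\|\vartheta_\eps\|_{L^2}^2\int_\X\Psi_r=0$. So the second sum in $H_r$ is centered and has variance at most $C_\eps/n$. For the first sum we write
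\[
p_n(\xi_j)w_{j'}-\gamma(\xi_j,\xi_{j'})=(p_n-p^{(1)})(\xi_j)\,w_{j'}+p^{(1)}(\xi_j)(w_{j'}-A\xi_{j'}).
\]
In each product both factors are centered, one is $O(\beta)$ and the other is $O(1)$. By \eqref{eq:quad},
\[
\E\Big|H_r-\sum_{j,j'}\sk_{jj'}\cdot\gamma(\xi_j,\xi_{j'})\Big|^2\le\frac{C_\eps}n .
\]
The last double sum equals $\int_\X\Psi_r\cdot\gamma(X_r^{n,\eps},X_r^{n,\eps})dx$.
\end{proof}

\section{Tightness}\label{sec:tight}
By Mitoma's theorem \cite{Mit}, $(\cY^n)$ is tight in $C([0,T],\cS'(\X)^d)$ if $(\cY^n(\varphi))$ is tight in $C([0,T],\R)$ for each $\varphi\in\cS(\X)^d$. We check this term by term in \eqref{eq:fwd}. Throughout this section $0\le t-s\le1$.

\subsection{Fixed Times}\label{sec:fixed}
The covariance matrix of $\nu_n$ tends to $\Sigma$, its fourth moments are bounded, and $\sqrt{\alpha_a\alpha_b}\,e_a(0)\cdot\Sigma e_b(0)=\mathbf 1_{a=b}$. By Lyapunov's central limit theorem, $\cY_t^n(\varphi)$ converges to a centered Gaussian variable with variance $\|\varphi\|_{L^2}^2$. Also $\sup_{n,t}\E|\cY_t^n(\varphi)|^2<\infty$.

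\subsection{Martingale and Linear Parts}\label{sec:mart}
The integrands of $\mathcal M^n$ and $\check{\mathcal M}^n$ are deterministic. Their increments over $[s,t]$ are therefore centered Gaussian and independent of the respective pasts. The variances are at most $C(t-s)$ and converge to $(t-s)\mathcal E(\varphi)$. The increments of $\mathcal R^n$ and of the linear integral in \eqref{eq:fwd} have second moments at most $C(t-s)^2$. Kolmogorov's criterion applies to all these terms.

\subsection{Nonlinear Part}
Let $1\le\ell\le n/2$. By Lemma \ref{lem:shift}, replacing $q_j$ in $\cB_{s,t}^n$ by $\ell^{-1}\sum_{i=1}^\ell q_{j,i}$ produces an error with second moment at most $C(t-s)\ell/n$. By \eqref{eq:quad}, the new integrand is centered with variance at most $Cn/\ell$. Hence
\[
\E|\cB_{s,t}^n|^2\le C\big((t-s)\ell/n+(t-s)^2n/\ell\big).
\]
If $t-s\ge4/n^2$, take $\ell=\lfloor n\sqrt{t-s}/2\rfloor$. Otherwise use the static bound $Cn(t-s)^2$. In both cases $\E|\cB_{s,t}^n|^2\le C(t-s)^{3/2}$, and tightness follows.

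The constants above depend on $\varphi$ only through $\sup_{n,x}n^{-1}\sum_j|\partial_x^k\varphi(x+j/n)|^2$, $k\le3$. They are unchanged by translations of $\varphi$, so
\begin{equation}\label{eq:holder}
\sup_x\E|\cY_t^n(\varphi(\cdot-x))|^2\le C,\qquad\sup_x\E|\cY_{s,t}^n(\varphi(\cdot-x))|^2\le C(t-s).
\end{equation}

\section{Identification of Limit Points}\label{sec:id}
The resonant products arise in the following lemma.

\begin{lemma}[Averaging]\label{lem:avg}
For $\varphi\in\mathscr D$, $\eps\le\eps_\varphi$ and $s\le t$,
\[
\lim_{n\to\infty}\E\Big|\int_s^t\Big(\int_\X\Psi_r\cdot\gamma(X_r^{n,\eps},X_r^{n,\eps})\,dx-Q_\varphi^\eps(\cY_r^n)\Big)dr\Big|=0 .
\]
\end{lemma}

\begin{proof}
For given $a,b,c$ put $\psi=\partial_x\varphi^a$ and
\begin{align*}
N_r^n(y)&=\int_\X\psi(x-v_n^ar)\,(y^b)^\eps(x-v_n^br)\,(y^c)^\eps(x-v_n^cr)\,dx,\\
N(y)&=\int_\X\psi\,\mathsf R_{abc}\big((y^b)^\eps,(y^c)^\eps\big)\,dx .
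\end{align*}
We have $X_r^{n,\eps}(x)=\sum_b\alpha_b^{-1/2}(\cY_r^{n,b})^\eps(x-v_n^br)\,e_b(\beta)$. So the inner integral in the statement is a sum over $a,b,c$ of the terms $N_r^n(\cY_r^n)$, with coefficients converging to $\alpha_ag_{abc}$. These terms are bounded in $L^1$ by \eqref{eq:holder}. It is thus enough to prove that $\int_s^t(N_r^n-N)(\cY_r^n)dr\to0$ in $L^1$.

We first freeze the field. For $|r-r'|\le1$, the Cauchy-Schwarz inequality, \eqref{eq:holder} and $\psi\in L^1$ give
\[
\E|N_r^n(\cY_r^n)-N_r^n(\cY_{r'}^n)|\le C_\eps|r-r'|^{1/2}.
\]
The same bound holds for $N$. Indeed, $N$ is $N_0^n$ or $0$ on the line, and on the torus it is a finite linear combination of products of two Fourier coefficients. Cut $[s,t]$ into intervals of length at most $h\le1$, and on each interval $I$ replace $\cY_r^n$ by its value at the left endpoint $r'$. The total error in $L^1$ is at most $C_\eps(t-s)h^{1/2}$, uniformly in $n$. It remains to show that for fixed $I$,
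\begin{equation}\label{eq:frozen}
\int_I(N_r^n-N)(\cY_{r'}^n)\,dr\to0\quad\text{in }L^2 .
\end{equation}

The left-hand side equals $(\cY_{r'}^{n,b}\otimes\cY_{r'}^{n,c})(\sk_n)$, where $\sk_n\in\cS(\X^2)$ is given by
\begin{gather*}
\hat\sk_n(k,l)=\hat\psi(k+l)\,\hat\theta(\eps k)\,\hat\theta(\eps l)\int_I\big(e^{2\pi\ii\,\omega_n(k,l)r}-r_{abc}(k,l)\big)dr,\\
\omega_n(k,l)=kv_n^b+lv_n^c-(k+l)v_n^a=(n,\sqrt n)\cdot\big(k\bv_b+l\bv_c-(k+l)\bv_a\big).
\end{gather*}
If $k\bv_b+l\bv_c=(k+l)\bv_a$, then $\omega_n(k,l)=0$ for all $n$. Otherwise $|\omega_n(k,l)|\to\infty$. Thus $\hat\sk_n\to0$, everywhere on $\Z^2$ or almost everywhere on $\R^2$. By dominated convergence, $\|\sk_n\|_{L^2(\X^2)}\to0$.

Now apply \eqref{eq:quad} with the coefficients $n^{-1}\sk_n(j/n-v_n^br',j'/n-v_n^cr')$, and evaluate the sums by \eqref{eq:sample}, which applies when $n>4/\eps$. The variance is at most $C\|\sk_n\|_{L^2}^2$. The mean is a multiple of $\int_\X\sk_n(x-v_n^br',x-v_n^cr')dx$. This integral vanishes, because $\hat\psi(0)=0$ implies $\hat\sk_n(k,-k)=0$. This proves \eqref{eq:frozen}.
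\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work with the stationary process and set $Z_n=f_n(u(0))$, with $f_n=1$ for part (1). By Section \ref{sec:tight} and a diagonal argument in $T$, every subsequence has a further subsequence along which $(Z_n,\cY^n)$ converges in distribution to some $(Z,Y)$. Let $(\cF_t)$ be the completed filtration generated by $Z$ and $(Y_s)_{s\le t}$. We check Definition \ref{def:sol}. Condition (1) was shown in Section \ref{sec:fixed}.

Fix $\varphi\in\mathscr D$. Along a further subsequence, $\cB^n$ converges jointly with $(Z_n,\cY^n)$ to a continuous process $\cA(\varphi)$. For fixed $\eps\le\eps_\varphi$, the integral $\int_s^tQ_\varphi^\eps(\cY_r^n)dr$ converges jointly to $\int_s^tQ_\varphi^\eps(Y_r)dr$. On the torus this holds because $Q^\eps_\varphi$ is a polynomial in finitely many Fourier coefficients. On the line, the map $x\mapsto(\cY_r^n)^\eps(x)$ is bounded and Lipschitz with values in $L^2$, uniformly in $n$ and $r$, and so is $x\mapsto Y_r^\eps(x)$. The $x$-integral defining $Q^\eps_\varphi$ can therefore be approximated by finite Riemann sums in $L^1$, uniformly in $n$, which gives the claim.

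Condition (2) now follows from Theorem \ref{thm:BG}, Lemma \ref{lem:avg} and Fatou's lemma. In particular, $\cA_{s,t}(\varphi)$ is a measurable function of $(Y_r)_{s\le r\le t}$. By \eqref{eq:fwd}, $\mathcal M^n$ converges jointly to $M(\varphi)$. By Section \ref{sec:mart}, $M_{s,t}(\varphi)$ is centered Gaussian with variance $(t-s)\mathcal E(\varphi)$ and is independent of $\cF_s$. This is condition (3). Condition (4) follows from \eqref{eq:bwd} in the same way. Proposition \ref{prop:uniq} now gives part (1).

For part (2), uniform integrability gives $\E[Z_nF(\cY^n)]\to\E[ZF(Y)]$ along the subsequence, for every bounded continuous $F$. Taking $F$ to depend only on time $0$, we see that the limiting initial law is $f\mu$ with $f(Y_0)=\E[Z|Y_0]$. So $f$ does not depend on the subsequence. By Proposition \ref{prop:uniq}, $\E[ZF(Y)]=\E[f(Y_0)F(Y)]$, which completes the proof.
\end{proof}

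\section{Taylor Expansion Argument}\label{sec:taylor}
We prove Proposition \ref{prop:exp}. By Assumption \ref{ass},
\[
\nabla V(x)=Ax+\gamma(x,x)+\delta(x,x,x)+|x|^3\omega(x),
\]
where $|\omega(x)|\le Ce^{C|x|}$ and $\omega(x)\to0$ as $x\to0$. Hence
\begin{equation}\label{eq:T1}
w=Au-\lambda+\beta\gamma(u,u)+\beta^2\delta(u,u,u)+o(\beta^2).
\end{equation}
Taking expectations and using Lemma \ref{lem:static}, we get
\[
\rho_n=m-\beta\,\Sigma\,\E\gamma(m+\zeta,m+\zeta)+o(\beta).
\]
Write $\Xi=\Xi_1+\Xi_2$, where
\begin{align*}
\Xi_1y&=3\delta(m,m,y)-2\gamma\big(\Sigma\,\E\gamma(m+\zeta,m+\zeta),y\big),\\
\Xi_2y&=\E\big[3\delta(\zeta,\zeta,y)-2\gamma(\zeta,\Sigma\gamma(\zeta,y))\big].
\end{align*}
Let $\equiv$ denote equality up to an additive constant that may depend on $n$. Substituting $u=\rho_n+\xi$ in \eqref{eq:T1} gives
\begin{equation}\label{eq:T2}
w\equiv(A+\beta\Lambda+\beta^2\Xi_1)\xi+\beta\gamma(\xi,\xi)+\beta^2\big(3\delta(m,\xi,\xi)+\delta(\xi,\xi,\xi)\big)+o(\beta^2).
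\end{equation}
Since $w$ is centered, it follows that
\[
w=A\xi+\beta P_2(\xi)+o(\beta),\qquad P_2(x)=\Lambda x+\gamma(x,x)-\tau,\qquad\tau=\E\gamma(\zeta,\zeta).
\]

We first treat the quadratic term. Since $\dv p^{(1)}=\tau$, we have
\[
p^{(1)}(\xi)w-\dv p^{(1)}=\gamma(\xi,\xi)-\tau+\beta\gamma(\xi,\Sigma P_2(\xi))+o(\beta).
\]
Using this to eliminate $\gamma(\xi,\xi)$ from \eqref{eq:T2}, we obtain
\begin{equation}\label{eq:T3}
w\equiv(A+\beta\Lambda+\beta^2\Xi_1)\xi+\beta\big(p^{(1)}(\xi)w-\dv p^{(1)}\big)+\beta^2P_3(\xi)+o(\beta^2),
\end{equation}
with the cubic polynomial $P_3(x)=3\delta(m,x,x)+\delta(x,x,x)-\gamma(x,\Sigma P_2(x))$.

Next, expand $P_3=\pi_0+\pi_1+\pi_2+\pi_3$ in Hermite polynomials for the law of $\zeta$, with $\pi_k$ of order $k$. The linear part is $\pi_1(y)=\E[\nabla P_3(\zeta)]y$, where $\nabla P_3$ is the Jacobian matrix. Since $\E\zeta=0$ and $\E P_2(\zeta)=0$,
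\[
\pi_1(y)=\E\big[6\delta(m,\zeta,y)+3\delta(\zeta,\zeta,y)-\gamma(y,\Sigma P_2(\zeta))-\gamma\big(\zeta,\Sigma(\Lambda y+2\gamma(\zeta,y))\big)\big]=\Xi_2y .
\]
The Hermite equation reads $k\pi_k(x)=\nabla\pi_k(x)x-\dv(\nabla\pi_k\Sigma)(x)$. Therefore the matrix-valued polynomial $p^{(2)}=(\frac12\nabla\pi_2+\frac13\nabla\pi_3)\Sigma$ satisfies
\[
\E p^{(2)}(\zeta)=0,\qquad p^{(2)}(x)Ax-\dv p^{(2)}(x)=\pi_2(x)+\pi_3(x).
\]
Let $\bar p^{(2)}=p^{(2)}-\int p^{(2)}(\xi)d\nu_n$. The subtracted constant is $o(1)$ by Lemma \ref{lem:static}, and $w=A\xi+o(1)$. Hence
\[
P_3(\xi)\equiv\Xi_2\xi+\bar p^{(2)}(\xi)w-\dv\bar p^{(2)}(\xi)+o(1).
\]
Set $p_n=p^{(1)}+\beta\bar p^{(2)}$. Then \eqref{eq:T3} becomes $w\equiv K(\beta)\xi+\beta q+o(\beta^2)$. The functions $w$, $\xi$ and $q$ are centered, the last by integration by parts. So the additive constant is itself $o(\beta^2)$, and Proposition \ref{prop:exp} is proved.

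Finally, integration by parts gives $\int w\xi^\top d\nu_n=I$ and $\int q\xi^\top d\nu_n=\int p_n(\xi)d\nu_n=0$. By \eqref{eq:exp}, $K(\beta)\int\xi\xi^\top d\nu_n=I+o(\beta^2)$, as claimed in Remark \ref{rem:compare}.

\section{Uniqueness and Decoupling}\label{sec:uniq}
The method of this section is not new. The It\^o formula and the It\^o trick follow \cite{GuJ,GP18}, and the use of the generator and of its resolvent follows \cite{GP20,GPP}. The truncation in Lemma \ref{lem:dense} is familiar from graded sector conditions, see \cite{HTV}. We give the details because we need the resonant nonlinearity, enlarged filtrations and the injectivity of the resolvent.

\subsection{The Generator}
Let $\cP$ be the space of functions $F(y)=f(y(\varphi_1),\dots,y(\varphi_\ell))$ with $f$ a polynomial and $\varphi_i\in\mathscr D$. It is spanned by the multiple Wiener integrals $I_N(\varphi^{\otimes N})$ with $\varphi\in\mathscr D$. Writing $\mathcal E(\cdot,\cdot)$ for the bilinear form of $\mathcal E$, we define on $\cP$
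\begin{gather*}
\cL_0F=\sum_i\partial_if\;y(\sS\varphi_i)+\frac12\sum_{i,i'}\partial_i\partial_{i'}f\;\mathcal E(\varphi_i,\varphi_{i'}),\\
\cG_0F=\sum_i\partial_if\;y(\sT\varphi_i),\qquad\cG^\eps F=\sum_i\partial_if\;Q_{\varphi_i}^\eps(y).
\end{gather*}
The operators $\cL_0$ and $\cG_0$ preserve each chaos. They multiply the Fourier transform of a kernel by $-2\pi^2\sum_i\alpha_{a_i}k_i^2$ and $2\pi\ii\sum_i\eta_{a_i}'k_i$, respectively. Let $\cH^\pm$ be the Hilbert spaces with norms $\|F\|_\pm=\|(1-\cL_0)^{\pm1/2}F\|_{L^2(\mu)}$, and let $\langle\cdot,\cdot\rangle$ be their duality. The Fourier description shows that $\cP$ is dense in $\cH^+$ and that $(1-\cL_0)\cP$ is dense in $L^2(\mu)$. It also shows that $\cG_0$ is antisymmetric, and bounded from $\cH^+$ to $\cH^-$ on each chaos.

\begin{lemma}\label{lem:gen}
There are operators $\cG_+$ and $\cG_-$, which raise and lower the order of the chaos by one, with the following properties. If $F,G\in\cH^+$ belong to the chaoses of order $N$ and $N+1$, then
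\begin{equation}\label{eq:graded}
\langle\cG_+F,G\rangle=-\langle\cG_-G,F\rangle,\qquad|\langle\cG_+F,G\rangle|\le CN\|F\|_+\|G\|_+ .
\end{equation}
For $F\in\cP$, we have $\cG^\eps F\to(\cG_++\cG_-)F$ in $\cH^-$ as $\eps\to0$.
\end{lemma}

\begin{proof}
In Fourier variables,
\[
\ft(\varphi;\psi,\chi)=\sum_{a,b,c}g_{abc}\iint2\pi\ii\,\alpha_ak_1\,r_{abc}(k_2,k_3)\,\hat\varphi^a(k_1)\hat\psi^b(k_2)\hat\chi^c(k_3)\,dk_2\,dk_3,
\]
where $k_1=-k_2-k_3$. The factor $r_{abc}(k_2,k_3)$ is invariant under permutations of the pairs $(a,k_1),(b,k_2),(c,k_3)$. Where it does not vanish, $\alpha_ak_1+\alpha_bk_2+\alpha_ck_3=0$. Hence $\ft$ is symmetric in its last two arguments, and
\begin{equation}\label{eq:cyc}
\ft(\varphi;\psi,\chi)+\ft(\psi;\chi,\varphi)+\ft(\chi;\varphi,\psi)=0 .
\end{equation}
The same holds for $\ft^\eps(\varphi;\psi,\chi)=\ft(\varphi^\eps;\psi^\eps,\chi^\eps)$.

Put $\Theta_\eps(k,l)=\hat\theta(\eps k)\hat\theta(\eps l)\hat\theta(\eps(k+l))$. The quadratic form $Q_\varphi^\eps$ has the kernel $t_\varphi^\eps$ given by
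\begin{equation}\label{eq:kernel}
\widehat{t_\varphi^\eps}^{\,bc}(k,l)=2\pi\ii(k+l)\,\Theta_\eps(k,l)\sum_a\alpha_ag_{abc}\,r_{abc}(k,l)\,\hat\varphi^a(k+l).
\end{equation}
This kernel has trace zero, so $Q_\varphi^\eps=I_2(t_\varphi^\eps)$. For $F=I_N(\varphi^{\otimes N})$ we have $\cG^\eps F=NI_{N-1}(\varphi^{\otimes(N-1)})I_2(t^\eps_\varphi)$, and the product formula gives
\begin{align*}
\cG^\eps F={}&NI_{N+1}\big(t_\varphi^\eps\otimes\varphi^{\otimes(N-1)}\big)+2N(N-1)I_{N-1}\big(\ft^\eps(\varphi;\varphi,\cdot)\otimes\varphi^{\otimes(N-2)}\big)\\
&+N(N-1)(N-2)\,\ft^\eps(\varphi;\varphi,\varphi)\,I_{N-3}\big(\varphi^{\otimes(N-3)}\big).
\end{align*}
The last term vanishes by \eqref{eq:cyc}. Call the other two $\cG_+^\eps F$ and $\cG_-^\eps F$. For $F'=I_{N-1}(\psi^{\otimes(N-1)})$, we get from \eqref{eq:cyc} that
\[
\langle\cG_-^\eps F,F'\rangle+\langle\cG_+^\eps F',F\rangle=(N-1)N!\,\langle\varphi,\psi\rangle_{L^2}^{N-2}\big(2\ft^\eps(\varphi;\varphi,\psi)+\ft^\eps(\psi;\varphi,\varphi)\big)=0 .
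\]

Now let $F=I_N(f)$ and $G=I_{N+1}(f')$ with symmetric kernels, $N\ge1$. By \eqref{eq:kernel}, $\langle\cG_+^\eps F,G\rangle$ is a Fourier integral that is dominated by
\[
CN(N+1)!\iiint|\Theta_\eps(k,l)|\,|k+l|\,|\hat f(k+l,\mathbf k)|\,|\hat f'(k,l,\mathbf k)|\,dk\,dl\,d\mathbf k .
\]
Here $\mathbf k$ stands for the remaining $N-1$ frequencies, and the absolute values are Euclidean norms over the species indices. By symmetry of the kernels and $\int(1+k^2)^{-1}dk<\infty$,
\begin{equation}\label{eq:CS}
\iiint\frac{|k+l|^2|\hat f(k+l,\mathbf k)|^2}{1+k^2}\le\frac{C\|F\|_+^2}{N\cdot N!},\qquad\iiint(1+k^2)|\hat f'(k,l,\mathbf k)|^2\le\frac{C\|G\|_+^2}{(N+1)!}.
\end{equation}
Define $\cG_+$ by the same Fourier integral with $\Theta_\eps$ replaced by $1$, put $\cG_+1=\cG_-1=0$, and otherwise define $\cG_-$ by the identity in \eqref{eq:graded}. The bound in \eqref{eq:graded} follows from \eqref{eq:CS} and the Cauchy-Schwarz inequality. For the convergence, repeat this estimate with $1-\Theta_\eps$ in place of $\Theta_\eps$. Put this factor into the integral in \eqref{eq:CS} that contains the fixed function, and use dominated convergence.
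\end{proof}

Set $\cL=\cL_0+\cG_0+\cG_++\cG_-$. It is defined on the elements of $\cH^+$ with a finite chaos expansion and takes values in $\cH^-$. The operator $\cL-\cL_0$ is antisymmetric.

\begin{lemma}\label{lem:dense}
For each $z>0$, the space $(z-\cL)\cP$ is dense in $\cH^-$. There is a bounded injective operator $\cU_z:\cH^-\to\cH^+$ such that $\cU_z(z-\cL)F=F$ for all $F\in\cP$.
\end{lemma}

\begin{proof}
By antisymmetry,
\begin{equation}\label{eq:coer}
\langle(z-\cL)F,F\rangle\ge\min\{z,1\}\|F\|_+^2 .
\end{equation}
Suppose that $G\in\cH^+$, with chaos components $G_N$, satisfies $\langle(z-\cL)F,G\rangle=0$ for all $F\in\cP$. Since $\cL$ is continuous on each chaos, we may take $F=G_{\le N}=G_0+\dots+G_N$. Then
\[
\min\{z,1\}\|G_{\le N}\|_+^2\le\langle(z-\cL)G_{\le N},G_{\le N}\rangle=\langle\cG_+G_N,G_{N+1}\rangle\le CN\|G_N\|_+\|G_{N+1}\|_+ .
\]
The sequence $\|G_N\|_+\|G_{N+1}\|_+$ is summable, so the right-hand side tends to zero along a subsequence. Hence $G=0$, which proves density.

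By \eqref{eq:coer}, the inverse of $z-\cL$ on $(z-\cL)\cP$ extends to a bounded operator $\cU_z$. Suppose $\cU_zH=0$, and choose $F_i\in\cP$ with $(z-\cL)F_i\to H$. Then $F_i\to0$ in $\cH^+$. For $G\in\cP$ we get $\langle H,G\rangle=\lim_i\langle(z-2\cL_0+\cL)G,F_i\rangle=0$. Thus $H=0$.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lem:ito}
Let $Y$ be a stationary energy solution. The map $H\mapsto\mathcal I_t(H)=\int_0^tH(Y_r)dr$ extends from $L^2(\mu)$ to $\cH^-$, with
\begin{equation}\label{eq:trick}
\|\mathcal I_{s,t}(H)\|_{L^2}\le\big(t-s+\sqrt{2(t-s)}\big)\|H\|_- .
\end{equation}
For $F\in\cP$, the process $F(Y_t)-\mathcal I_t(\cL F)$ is an $(\cF_t)$-martingale.
\end{lemma}

\begin{proof}
Fix $\varphi\in\mathscr D$, and write $\cA=\cA(\varphi)$ and $\cA_t^\eps=\int_0^tQ_\varphi^\eps(Y_r)dr$. By \eqref{eq:kernel}, $\|\cA_{s,t}^\eps\|_{L^2}\le C(t-s)\eps^{-1/2}$. Let $t-s\le\eps_\varphi^2$. Condition (2) with $\eps=(t-s)^{1/2}$ gives $\|\cA_{s,t}\|_{L^2}\le C(t-s)^{3/4}$. In particular $\cA$ has zero quadratic variation. Treating the cases $\eps\le(t-s)^{1/2}$ and $\eps>(t-s)^{1/2}$ separately, we find
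\[
\|\cA_{s,t}-\cA_{s,t}^\eps\|_{L^2}\le C\min\{\eps^{1/2}(t-s)^{1/2},(t-s)^{3/4}\}\le C\eps^{1/10}(t-s)^{7/10}.
\]
By condition (3), $\|Y_{s,t}(\varphi)\|_{L^2}\le C(t-s)^{1/2}$. Interpolating with the Gaussian moments from condition (1), we get $\|G(Y_t)-G(Y_s)\|_{L^2}\le C(t-s)^{2/5}$ for each $G\in\cP$.

Since $\frac25+\frac7{10}>1$, Young's integration theorem applies to the product $L^2\times L^2\to L^1$. The Riemann sums of $\int_s^tG(Y_r)d\cA_r$ therefore converge in $L^1$, to the same limit for left and right endpoints. By Young's estimate, this integral is also the $L^1$-limit of $\int_s^tG(Y_r)d\cA_r^\eps$ as $\eps\to0$.

Let $F\in\cP$ and $J_{s,t}=\sum_i\int_s^t\partial_if\,d\cA(\varphi_i)$. We have just shown that $J_{s,t}=\lim_{\eps\to0}\mathcal I_{s,t}(\cG^\eps F)$ in $L^1$. A second-order Taylor expansion along partitions, using conditions (3) and (4), gives
\begin{align*}
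F(Y_t)-F(Y_s)&=\mathcal I_{s,t}(\cL_0F+\cG_0F)+J_{s,t}+M^F,\\
F(Y_s)-F(Y_t)&=\mathcal I_{s,t}(\cL_0F-\cG_0F)-J_{s,t}+\check M^F .
\end{align*}
Here $M^F=\sum_i\int_s^t\partial_if\,dM(\varphi_i)$, and $\check M^F$ is the corresponding backward integral. Both have second moment $2(t-s)\langle-\cL_0F,F\rangle$. Adding the two identities yields $\|\mathcal I_{s,t}(\cL_0F)\|_{L^2}\le\sqrt{2(t-s)}\|F\|_+$. This proves \eqref{eq:trick} for $H=(1-\cL_0)F$, and then for all $H$ by density. By Lemma \ref{lem:gen}, $J_{s,t}=\mathcal I_{s,t}(\cG_+F+\cG_-F)$. The first identity now gives the martingale property.
\end{proof}

\begin{remark}\label{rem:moll}
If the field is mollified with $\eps^{-1}\mathbf 1_{[0,\eps)}$, as in \cite{GoJ,Hay}, then $\Theta_\eps$ in \eqref{eq:kernel} is replaced by a multiplier that differs from $1$ by at most $C\min\{1,\eps(|k|+|l|)\}$. Let $F(y)=y(\varphi)$. The squared $\cH^-$-distance from the resulting quadratic form to $\cG_+F$ is at most $C\|\partial_x\varphi\|_{L^2}^2\int\min\{\eps^2,k^{-2}\}dk\le C\eps\|\partial_x\varphi\|_{L^2}^2$, with $C$ independent of $\varphi$. By \eqref{eq:trick}, this mollifier produces the same process $\cA(\varphi)$ and satisfies the usual energy estimate on bounded time intervals. Conditions (3) and (4) extend to all $\varphi\in\cS(\X)^d$ by continuity.
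\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:uniq}]
For $H\in\cH^-$ let $\mathcal J_s(H)=\int_0^\infty ze^{-zr}\mathcal I_{s,s+r}(H)dr$. By \eqref{eq:trick}, $\mathcal J_s$ is bounded from $\cH^-$ to $L^2$. For $F\in\cP$, Lemma \ref{lem:ito} gives $\E[F(Y_{s+r})-\mathcal I_{s,s+r}(\cL F)|\cF_s]=F(Y_s)$. Integrating against $ze^{-zr}dr$, we obtain $\E[\mathcal J_s((z-\cL)F)|\cF_s]=F(Y_s)$. By Lemma \ref{lem:dense}, it follows that
\begin{equation}\label{eq:resolvent}
\E\Big[\int_0^\infty e^{-zr}H(Y_{s+r})\,dr\,\Big|\,\cF_s\Big]=(\cU_zH)(Y_s),\qquad H\in L^2(\mu).
\end{equation}

Let $(Y,\cF)$ and $(Y',\cF')$ be two solutions. Say that bounded variables $Z$ and $Z'$ \emph{agree at time $s$} if they are measurable for $\cF_s$ and $\cF_s'$, respectively, and $\E[ZH(Y_s)]=\E[Z'H(Y_s')]$ for all $H\in L^2(\mu)$. In that case, \eqref{eq:resolvent} shows that $r\mapsto\E[ZH(Y_{s+r})]$ and $r\mapsto\E[Z'H(Y'_{s+r})]$ have the same Laplace transform. If $H$ is a bounded continuous cylinder function, both maps are continuous, and so they are equal. By density, $Z$ and $Z'$ agree at every time $t\ge s$. Then $ZH(Y_t)$ and $Z'H(Y_t')$ also agree at time $t$, for any bounded $H$.

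By induction, if $Z$ and $Z'$ agree at time $0$, then $\E[Z\prod_iH_i(Y_{t_i})]=\E[Z'\prod_iH_i(Y'_{t_i})]$ for all finite families of times $t_i$ and bounded functions $H_i$. The choice $Z=Z'=1$ gives uniqueness. The choice $Y'=Y$ and $Z'=\E[Z|Y_0]$ gives the second assertion for bounded $Z$, and the general case follows by truncation.
\end{proof}

\subsection{Decoupling}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
On the line, no term of \eqref{eq:sbe} links different blocks. The same is true on the torus under the condition in part (2), because $\mathsf R_{abc}$ is constant in $x$ for a non-resonant triple. In both cases each $Y^J$ is a stationary energy solution of its own subsystem. Independent copies of the processes $Y^J$ together satisfy Definition \ref{def:sol} for the full system. By uniqueness, the $Y^J$ are independent.

Conversely, let $\X=\T$ and suppose that the blocks are independent. Fix a block $J$, and let $\Pi$ be the conditional expectation in $L^2(\mu)$ given $(y^a)_{a\in J}$. It deletes the components of a kernel that have an index outside $J$. Hence it commutes with $\cL_0$ and is bounded on $\cH^\pm$. By independence, for $H,G\in L^2(\mu)$,
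\[
\E[H(Y_t)\,\Pi G(Y_0)]=\E[\Pi H(Y_t)\,\Pi G(Y_0)]=\E[\Pi H(Y_t)\,G(Y_0)].
\]
Together with \eqref{eq:resolvent}, this shows that $\Pi\cU_z=\cU_z\Pi$ on $L^2(\mu)$, and hence on $\cH^-$.

Let $a\in J$ and $F(y)=y(\varphi)$, where only the $a$-th component of $\varphi\in\mathscr D$ is nonzero. Then
\[
\cU_z\Pi(z-\cL)F=\Pi F=F=\cU_z(z-\cL)F .
\]
Since $\cU_z$ is injective, $\Pi\cL F=\cL F$. The component of $\cL F$ in the second chaos has the kernel \eqref{eq:kernel} with $\Theta_\eps$ replaced by $1$. Therefore
\[
(k+l)\,g_{abc}\,r_{abc}(k,l)=0\quad\text{for all }k,l\in\Z,\text{ unless }b,c\in J .
\]
Now let $(a,b,c)$ be a resonant triple that is not contained in one block. After a permutation, we may assume $k_1\ne0$ in \eqref{eq:res}. Taking for $J$ the block of $a$ and $(k,l)=(k_2,k_3)$, we conclude that $g_{abc}=0$.
\end{proof}

\appendix
\section{Construction of the Dynamics}\label{sec:dyn}
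We prove Proposition \ref{prop:dyn}. Here $n$ is fixed, and $U(u)=V_\beta(u)-\lambda\cdot u$, so that $w_j=\nabla U(u_j)$.

\subsection{Finite Rings}
Consider a ring with at least three sites. The coefficients are locally Lipschitz, so there is a unique strong solution up to an explosion time $\tau_\infty$. After a time change we may drop the factors $n^2$ and $n$ in \eqref{eq:sde}. Then
\[
u_j(t)=u_j(0)+h_j(t)-h_{j-1}(t),\qquad dh_j=-w_j\,dt+dB_j,\qquad h_j(0)=0 .
\]
The \emph{adjoint} system is obtained by replacing the drift $-w_j$ with $w_{j+1}$.

Let $\mathbf Q$ be the $\sigma$-finite measure under which $u(0)$ is distributed by Lebesgue measure and $h$ is a standard Brownian motion on $[0,T]$. It is invariant under the reversal $(u,h)\mapsto(\check u,\check h)$, where $\check h(t)=h(T-t)-h(T)$. Apply Girsanov's theorem up to the exit time of a large ball, and let the radius tend to infinity. On $\{\tau_\infty>T\}$, the laws of the original and the adjoint system, both started from $\nu_n^\otimes$, have $\mathbf Q$-densities $e^{\ell}$ and $e^{\ell^*}$, up to the same constant factor. Here
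\begin{align*}
\ell(u,h)&=\sum_j\Big(-U(u_j(0))-\int_0^Tw_j\cdot dh_j-\frac12\int_0^T|w_j|^2dt\Big),\\
\ell^*(u,h)&=\sum_j\Big(-U(u_j(0))+\int_0^Tw_{j+1}\cdot dh_j-\frac12\int_0^T|w_j|^2dt\Big).
\end{align*}
Under $\mathbf Q$, the Riemann sum argument of \eqref{eq:fb} and It\^o's formula give
\begin{gather*}
\int_0^T\check w_{j+1}\cdot d\check h_j=-\int_0^Tw_{j+1}\cdot dh_j+\int_0^T\Delta U(u_{j+1})\,dt,\\
\sum_j\big(U(u_j(T))-U(u_j(0))\big)=\sum_j\Big(\int_0^T(w_j-w_{j+1})\cdot dh_j+\int_0^T\Delta U(u_j)\,dt\Big).
\end{gather*}
Thus $\ell^*(\check u,\check h)=\ell(u,h)$. So reversal maps the law of the non-exploded paths of the original system to that of the adjoint system.

In particular, the law of $u(T)$ on $\{\tau_\infty>T\}$ is bounded above by $\nu_n^\otimes$, for every $T$. Hence $\E\int_0^{T\wedge\tau_\infty}|w_j|dt<\infty$, which rules out explosion. It follows that $u(T)$ has law $\nu_n^\otimes$ and that the reversed process solves the adjoint system. Its driving Brownian motions are the $\check B_j$.

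\subsection{The Infinite Lattice}
Fix $j$ and $M$. Let $u$ and $u'$ satisfy \eqref{eq:sde} at the sites $j-M<i\le j$, with the same initial values and the same Brownian motions. Assume that $u_i(t)$ and $u_i'(t)$ have law $\nu_n$ for $j-M\le i\le j$ and all $t$. For $0\le k\le M$ put
\[
\Delta_k(t)=\max_{j-k\le i\le j}|u_i(t)-u_i'(t)|,\qquad L(t)=n^2\max_{j-M\le i\le j}\ \sup_{y\in[u_i(t),u_i'(t)]}|\nabla^2V_\beta(y)| .
\]
By Assumption \ref{ass} and the exponential moments of $\nu_n$, both $\E L(t)^2$ and $\E\Delta_M(t)^2$ are at most $C_nM$. For $k<M$, the equation gives $\Delta_k(t)\le2\int_0^tL\Delta_{k+1}$. Iterating,
\[
\sup_{t\le T}\Delta_0(t)\le\frac{\big(2\int_0^TL\big)^{M-1}}{(M-1)!}\cdot2\int_0^TL\Delta_M .
\]
Outside an event of probability $C_{n,T}M^{-1/4}$, we have $\int_0^TL\le M^{3/4}$ and $\int_0^TL\Delta_M\le M^2$. The right-hand side is then at most $2M^2(2M^{3/4})^{M-1}/(M-1)!$, which tends to zero as $M\to\infty$. This proves pathwise uniqueness on $\Z$.

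The same bound shows that the solutions on the rings $\{-N,\dots,N\}$, built from the same $u(0)$ and $B$, are Cauchy in probability as $N\to\infty$, uniformly on $[0,T]$ at each site. Their limit is a strong solution on $\Z$ with law $\nu_n^\otimes$ at all times. The processes $\check B_j$ converge as well. Their law, and the independence of their increments from the past of $(\check u,\check B)$, pass to the limit. This completes the proof of Proposition \ref{prop:dyn}.

\end{document}
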